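\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Stochastic wave equation via small delays]{Stochastic wave equation
with H\"older noise coefficient: a short proof via small delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Han's two theorems on the abstract stochastic wave
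equation with a non-degenerate H\"older noise coefficient: weak
well-posedness for measurable drifts of linear growth, and convergence in law
to the stochastic heat equation as the mass vanishes. Instead of smoothing
the coefficient we delay its argument, so that the approximating processes
are explicit. Uniqueness then follows from one inequality between fixed-time
moments. Existence and the small mass limit follow from one compactness
statement. The damped wave, undamped wave and heat equations are treated
together. For the small mass limit, the drift need only be continuous and no
eigenvalue asymptotics are required.
\end{abstract}

\maketitle

\section{Introduction}

Consider a randomly forced string of mass density $\mu>0$,
\begin{equation}\label{string}
\mu\,\partial_t^2u+\zeta\,\partial_tu
=\partial_x^2u+b(t,x,u)+g(t,x,u)\dot W,\qquad x\in[0,1],
\end{equation}
with fixed endpoints and space-time white noise $\dot W$. The string is
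damped if $\zeta=1$ and undamped if $\zeta=0$. Han \cite{HanWave} proved that
\eqref{string} is weakly well posed when $g$ is bounded away from zero and
H\"older in $u$ of order greater than $\frac34$, and he identified the limit
$\mu\to0$ of the damped equation. The purpose of this paper is to give a
simpler proof of both results.

We work in the full generality of \cite{HanWave}, that is, with the equation
\begin{equation}\label{main}
\mu\,u''+\zeta\,u'=Au+B(t,u)+G(t,u)\dot W,\qquad u(0)=u_0,\quad u'(0)=v_0,
\end{equation}
where $W$ is a cylindrical Wiener process on a real separable Hilbert space
$H$. We also allow $(\mu,\zeta)=(0,1)$. This is the stochastic heat equation,
for which $v_0$ plays no role. Throughout, $Ae_k=-\alpha_ke_k$ for an
orthonormal basis $(e_k)_{k\ge1}$. We write $x_k=\la x,e_k\ra$, denote the
norm of $H$ by $|\cdot|$, and let $H^s$ be the Hilbert space with norm
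$|x|_{H^s}^2=\sum_k\alpha_k^sx_k^2$.

\begin{definition}\label{def}
For $\mu>0$, let $\mathcal S_\mu$ be the $C_0$ group on $H\times H^{-1}$
generated by $(u,v)\mapsto(v,(Au-\zeta v)/\mu)$, and let
$\mathcal I_\mu f=(0,f/\mu)$. A \emph{weak mild solution} of \eqref{main}
consists of a filtered probability space, a cylindrical Wiener process $W$
for that filtration, and a continuous adapted process $Z=(u,v)$ in
$H\times H^{-1}$ such that
\begin{equation}\label{mild}
Z(t)=\mathcal S_\mu(t)(u_0,v_0)+\int_0^t\mathcal S_\mu(t-s)\mathcal I_\mu
\big[B(s,u(s))\,ds+G(s,u(s))\,dW_s\big].
\end{equation}
For $\mu=0$ we ask for a continuous adapted $u$ in $H$ with
$u(t)=e^{tA}u_0+\int_0^te^{(t-s)A}[B\,ds+G\,dW_s]$.
\end{definition}

\begin{theorem}\label{thm1}
Assume the following, with constants independent of $t$ and $x$.
\begin{itemize}
\item[$\mathbf{H1}$] We have $\inf_k\alpha_k>0$, and there is
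$\eta_0\in(0,1)$ such that $\sum_k\alpha_k^{\eta-1}<\infty$ for all
$\eta\in(0,\eta_0)$. The sequence $(e_k)$ is bounded in a Banach space $H_0$
that embeds continuously in $H$.
\item[$\mathbf{H2}$] The drift $B:[0,\infty)\times H\to H$ is Borel.
\item[$\mathbf{H3}$] The map $G:[0,\infty)\times H\to\mathcal L(H_0,H)$
satisfies $\la G(t,x)e_j,e_k\ra=\la e_j,G(t,x)e_k\ra$ and, for some
$\beta\in(1-\frac{\eta_0}2,1]$,
\[
|G(t,x)-G(t,y)|_{\mathcal L(H_0,H)}\le M|x-y|^\beta
\quad\text{if }|x-y|\le1.
\]
\item[$\mathbf{H4}$] The operator $G(t,x)$ extends to a space
$\widetilde H_0$ with $H_0\subset\widetilde H_0\subset H$, and the extension
has a right inverse $G^{-1}(t,x):H\to\widetilde H_0$ with
$|G^{-1}(t,x)|_{\mathcal L(H,H)}\le M$.
\item[$\mathbf{H5}$] We have
$|B(t,x)|+|G(t,x)|_{\mathcal L(H_0,H)}\le M(1+|x|)$.
\end{itemize}
Let $\mu>0$ and $\zeta\in\{0,1\}$, or let $(\mu,\zeta)=(0,1)$. Then for every
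$(u_0,v_0)\in H\times H^{-1}$, equation \eqref{main} has a weak mild solution
on $[0,\infty)$, and the joint law of the solution and the noise is unique.
\end{theorem}

\begin{remark}\label{conv}
We use two conventions that are implicit in \cite{HanWave}. First, the maps
$G_k(t,x):=G(t,x)e_k$ are Borel. Second, the extension in $\mathbf{H4}$
agrees with the operator that acts on the noise. That operator is the
Hilbert--Schmidt map $H\to H^{-1}$ given by $e_j\mapsto G_j$. By symmetry its
$k$-th coordinate is $z\mapsto\la G_k,z\ra$, and its squared
Hilbert--Schmidt norm is $\sum_k\alpha_k^{-1}|G_k|^2<\infty$. So the
convention reads
\[
\la G(t,x)z,e_k\ra=\la G_k(t,x),z\ra,\qquad z\in\widetilde H_0 .
\]
This is what relates $\mathbf{H4}$ to the equation, and the Girsanov
transforms in \cite{HanWave} use $\mathbf{H4}$ in this sense. It holds for
multiplication operators, and hence for \eqref{string}, where $H=L^2(0,1)$,
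$H_0=L^\infty(0,1)$ and $\eta_0=\frac12$.
\end{remark}

The second theorem is the Smoluchowski--Kramers approximation.

\begin{theorem}\label{thm2}
Assume $\mathbf{H1}$--$\mathbf{H5}$, and let $B(t,\cdot)$ be continuous for
each $t$. Fix $\zeta=1$ and $(u_0,v_0)\in H\times H^{-1}$, and let $u^\mu$ be
the position component of the solution with mass $\mu\ge0$. Then for every
$T>0$, $u^\mu$ converges in law to $u^0$ in $C([0,T];H)$ as $\mu\to0$.
\end{theorem}

These statements contain the two main theorems of \cite{HanWave}. There the
initial data lie in $H^1\times H$, and the small mass limit also assumes that
$B$ is H\"older and that $\alpha_k\asymp k^{1/(1-\eta_0)}$. The Wasserstein
distance used there comes from a bounded metric, so convergence in it is
equivalent to convergence in law.

\subsection{Related literature}

\subsubsection{Works on uniqueness by generalized coupling}
Like \cite{HanWave}, we use the method of Kulik and Scheutzow \cite{KS},
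which builds on \cite{HMS}. A feedback drift steers an approximating process
towards a given weak solution, and Girsanov's theorem removes the feedback.
The method was applied to abstract heat equations in \cite{HanHeat} and to
Volterra equations in \cite{Ham}. Hamaguchi and Taguchi \cite{HT} applied it
to the Euler scheme for finite dimensional functional equations, which is the
closest precedent for our use of an explicit scheme. The scheme we use is
Carath\'eodory's; see Bell and Mohammed \cite{BM} for its stochastic version.

For the heat equation on the torus with a non-degenerate pointwise
coefficient, Han has recently reached exponents above $\frac23$ \cite{Han23}
and then all positive exponents \cite{HanFull}. These much finer arguments do
not treat abstract coefficients or wave equations. The paper \cite{HanFull}
already measures the feedback in mean square, records the count of exponents
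that leads to $\frac34$, and adds measurable drifts by a localized Girsanov
argument. Our proof shares these features.

\subsubsection{Works on the Smoluchowski--Kramers approximation}
For Lipschitz coefficients the small mass limit is due to Cerrai and Freidlin
\cite{CF1,CF2}, with an extension by Salins \cite{Sal}. The proof in
\cite{HanWave} is a reduction to that case. We return to the strategy of
\cite{CF1,CF2}, namely tightness followed by identification of the limit. For
the identification we use the martingale argument of Brze\'zniak and
Ondrej\'at, as presented in \cite{HS}. For additive noise and irregular
pointwise drifts, strong rates have been obtained by Butkovsky, Gasteratos
and Salins \cite{BGS}.

\subsection{Plan of this paper}
Three changes to the argument of \cite{HanWave} account for the
simplification.

First, we approximate $G(t,u(t))$ by $G(t,u(t-\delta))$. The approximate
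equation is solved by successive integrations and has the same coefficient
$G$. So we need not construct Lipschitz approximations on $H$, check that
they remain H\"older and invertible, or confine the solution to compact sets.

Second, we compare the two processes only at fixed times. No maximal
inequality with decay in the feedback strength is needed, and the comparison
reduces to the inequality \eqref{key}.

Third, we estimate the linear equation through two $L^2$ bounds for a scalar
oscillator, valid for all frequencies and masses. They replace the splitting
into high and low modes, the shifted norms, the factorization method and the
separate estimates for small mass.

Section \ref{sec2} contains the linear estimates, Section \ref{sec3} proves
Theorem \ref{thm1}, and Section \ref{sec4} proves Theorem \ref{thm2}. We use
only textbook stochastic analysis \cite{DPZ,RY}, and no result from the
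papers discussed above.

\section{Estimates for the linear equation}\label{sec2}

Fix $T>0$. By $\mathbf{H3}$ we may also fix
\[
2(1-\beta)<\eta<\eta_0,\qquad p>4/\eta,\qquad 0<\theta<\eta/4-1/p .
\]
Write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$. For a real or $H$-valued
process $f$, and for $\rho\ge1$ and $\delta\ge0$, put
\[
[f]_\rho=\sup_{t\le T}e^{-\rho t}\|f(t)\|_p,\qquad
t_\delta=\max(t-\delta,0).
\]
Replacing $f(t)$ by $f(t_\delta)$ does not increase $[f]_\rho$. Constants $C$
never depend on $\rho$, $\delta$, the parameter $\lambda$ below, or the
probability space. When $\zeta=1$ they are also uniform in $\mu\in[0,1]$.

\subsection{Preliminaries: the equation in coordinates}\label{coord}
After increasing $M$, we have for all $k,t,x,y$
\begin{align}
|B(t,x)|+|G_k(t,x)|&\le M(1+|x|),\label{growth}\\
|G_k(t,x)-G_k(t,y)|&\le M(|x-y|^\beta+|x-y|).\label{holder}
\end{align}
For $|x-y|>1$, the second bound follows by cutting the segment from $x$ to
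$y$ into $\lceil|x-y|\rceil$ equal pieces. There is also a Borel map
$(t,x,f)\mapsto R(t,x)f\in H$ with
\begin{equation}\label{inverse}
\la G_k(t,x),R(t,x)f\ra=f_k,\qquad |R(t,x)f|\le M|f|,\qquad f\in H.
\end{equation}
Indeed, $G^{-1}f$ satisfies \eqref{inverse} by Remark \ref{conv}; in
particular the $G_k$ are linearly independent. The orthogonal projection of
$G^{-1}f$ onto the span of $G_1,\dots,G_n$ is determined by its inner
products $f_1,\dots,f_n$ with these vectors, so it is Borel by Cramer's rule.
Let $Rf$ be the limit of these projections.

For $a>0$ let $K_a$ solve
\begin{equation}\label{kernel}
\mu K''+\zeta K'+aK=0,\qquad \mu K(0)=0,\quad \mu K'(0)+\zeta K(0)=1 .
\end{equation}
Thus $K_a(t)=e^{-at}$ when $\mu=0$. For a continuous real semimartingale $X$
with $X(0)=0$, set
\[
(K_a*dX)(t)=\int_0^tK_a(t-s)\,dX(s)=K_a(0)X(t)+\int_0^tK_a'(t-s)X(s)\,ds .
\]
This depends only on the path of $X$ up to time $t$. Define
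\[
L_ay(t)=\mu y(t)+\int_0^t\big(\zeta+a(t-s)\big)y(s)\,ds .
\]
Integrating \eqref{kernel} twice gives $L_aK_a(t)=t$. Moreover $L_a$ is
injective on continuous functions: if $L_ay=0$, the second primitive of $y$
solves the differential equation in \eqref{kernel} with zero data. Hence, for
continuous $y$,
\begin{equation}\label{volterra}
y=K_a*dX\quad\Longleftrightarrow\quad L_ay(t)=\int_0^tX(s)\,ds
\ \text{ for all }t.
\end{equation}
In particular, for $\lambda\ge0$,
\begin{equation}\label{feedback}
y=K_{a+\lambda}*dX\quad\Longrightarrow\quad y=K_a*(dX-\lambda y\,dt).
\end{equation}

Let $\phi=\sum_k\phi_ke_k$ be the solution of \eqref{main} with $B=0$ and
$G=0$. For $\delta\ge0$ consider the following system for a continuous
adapted $H$-valued process $u$:
\begin{equation}\label{E}
u_k=\phi_k+K_{\alpha_k}*dX_k,\qquad
dX_k=B_k(t,u(t_\delta))\,dt+\la G_k(t,u(t_\delta)),dW\ra .
\end{equation}
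Here $B_k=\la B,e_k\ra$. We call this system $(E_\delta)$.

For $\mu=0$, $(E_0)$ is the mild equation written in coordinates. For $\mu>0$
it is the first component of \eqref{mild}. Conversely, if $u$ solves $(E_0)$,
then the right side of \eqref{mild} has first component $u$. It is continuous
in $H\times H^{-1}$, as one sees by writing
$\mathcal S_\mu(t-s)=\mathcal S_\mu(t)\mathcal S_\mu(-s)$, and its second
component is determined by $v_k=u_k'$. It therefore suffices to study
$(E_0)$.

\subsection{Two bounds on the kernel}

\begin{lemma}\label{lemK}
Let $\gamma=\min(1,\mu+\zeta)$ and $\rho\ge1$. The function
$q(t)=e^{-\rho t}K_a(t)$, extended by zero to $t<0$, satisfies
\[
\int_\R q(t)^2\,dt\le\frac1{2\gamma^2(a+\rho)},\qquad
\int_\R|q(t+r)-q(t)|^2\,dt\le\frac{|r|}{\gamma^2}.
\]
\end{lemma}

\begin{proof}
On $[0,\infty)$, $q$ satisfies \eqref{kernel} with $\zeta$ and $a$ replaced
by
\[
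\tilde\zeta=\zeta+2\mu\rho\ge\gamma,\qquad
\tilde a=a+\zeta\rho+\mu\rho^2\ge\gamma(a+\rho).
\]
The nonnegative function $(\mu q'+\tilde\zeta q)^2+\tilde a\mu q^2$ equals
$1$ at $t=0$ and has derivative $-2\tilde a\tilde\zeta q^2$. This gives the
first bound. On $\R$, the distribution $\mu q''+\tilde\zeta q'+\tilde aq$ is
the Dirac mass at $0$. Therefore
$|\hat q(\xi)|=|\tilde a-\mu\xi^2+i\tilde\zeta\xi|^{-1}\le(\gamma|\xi|)^{-1}$.
By Plancherel's theorem the second integral is at most
\[
\frac1{2\pi\gamma^2}\int_\R\frac{|e^{ir\xi}-1|^2}{\xi^2}\,d\xi
=\frac{|r|}{\gamma^2}.\qedhere
\]
\end{proof}

Note that $\gamma=1$ for every mass when $\zeta=1$.

\subsection{Moments and tightness of stochastic integrals}
Let $b_k$, $\sigma_k$ and $m$ be progressive processes, with $\sigma_k$
taking values in $H$, such that $|b_k|+|\sigma_k|\le m$ for all $k$. For
$\lambda\ge0$ define
\begin{equation}\label{Gamma}
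\Gamma^\lambda=\sum_k(K_{\alpha_k+\lambda}*dX_k)\,e_k,\qquad
dX_k=b_k\,dt+\la\sigma_k,dW\ra .
\end{equation}

\begin{lemma}\label{lemG}
If $[m]_1<\infty$, then $\Gamma^\lambda$ is a continuous $H$-valued process,
and for all $\rho\ge1$
\begin{gather}
[\Gamma^\lambda]_\rho\le C(\lambda+\rho)^{-\eta/2}[m]_\rho,\label{decay}\\
\big\||\Gamma^\lambda|_{C^\theta([0,T];H^{\eta/2})}\big\|_p\le C[m]_1 .
\label{reg}
\end{gather}
\end{lemma}

\begin{proof}
For deterministic $\psi\in L^2(\R)$, the Cauchy--Schwarz,
Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{bdg}
\Big\|\int_0^T\psi(s)e^{-\rho s}\,dX_k(s)\Big\|_p^2
\le C\Big\|\int_0^T\psi(s)^2e^{-2\rho s}m(s)^2\,ds\Big\|_{p/2}
\le C[m]_\rho^2\int_\R\psi^2 .
\end{equation}
Let $q_k$ be the function of Lemma \ref{lemK} for $a=\alpha_k+\lambda$. With
$\psi=q_k(t-\cdot)$, the integral on the left is
$e^{-\rho t}\Gamma^\lambda_k(t)$. Summing over $k$ with the triangle
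inequality in $L^{p/2}$, we get
\[
[\Gamma^\lambda]_\rho^2\le C[m]_\rho^2\sum_k\frac1{\alpha_k+\lambda+\rho}
\le C[m]_\rho^2\,(\lambda+\rho)^{-\eta}\sum_k\alpha_k^{\eta-1},
\]
which is \eqref{decay}.

Next take $\rho=1$ and $\psi=q_k(t-\cdot)-q_k(r-\cdot)$. By Lemma \ref{lemK},
\[
\int_\R\psi^2\le C\min(|t-r|,\alpha_k^{-1})
\le C|t-r|^{\eta/2}\alpha_k^{\eta/2-1}.
\]
Multiplying \eqref{bdg} by $\alpha_k^{\eta/2}$ and summing gives
\[
\big\||e^{-t}\Gamma^\lambda(t)-e^{-r}\Gamma^\lambda(r)|_{H^{\eta/2}}\big\|_p
\le C[m]_1|t-r|^{\eta/4}.
\]
Since $\Gamma^\lambda(0)=0$ and $\theta<\eta/4-1/p$, Kolmogorov's criterion
\cite[Theorem I.2.1]{RY} yields \eqref{reg} for a modification. The
coordinates of $\Gamma^\lambda$ are already continuous, so the modification
is indistinguishable from $\Gamma^\lambda$.
\end{proof}

\begin{proposition}\label{tight}
Consider all continuous adapted $H$-valued processes, on any filtered
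probability space, of the form $u=\phi+\Gamma^0$, where \eqref{Gamma} holds
with $m(t)=M(1+|u(t_\delta)|)$ for some $\delta\ge0$. They satisfy
$\E\sup_{t\le T}|u(t)|^p\le C$, and their laws form a tight family on
$C([0,T];H)$. When $\zeta=1$, this remains true as $\mu$ ranges over $[0,1]$.
\end{proposition}

\begin{proof}
The energy $\mu(\phi_k')^2+\alpha_k\phi_k^2$ is nonincreasing, so
$\phi_k^2\le u_{0,k}^2+\mu v_{0,k}^2/\alpha_k$. This bound is summable in
$k$, and thus $\phi\in C([0,T];H)$. When $\zeta=1$, solving
$\mu(\phi_k')'+\phi_k'=-\alpha_k\phi_k$ for $\phi_k'$ also gives
$|\phi_k'|\le|v_{0,k}|+\alpha_k\sup|\phi_k|$. So for $\mu\in[0,1]$ each
coordinate is uniformly bounded and uniformly Lipschitz, and the tails of the
series are uniformly small. These paths $\phi$ therefore form a relatively
compact set.

Let $\tau_N=\inf\{t:|u(t)|\ge N\}$ and $f_N=u1_{[0,\tau_N)}$. Applying
\eqref{decay} to the $X_k$ stopped at $\tau_N$, we obtain
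\[
[f_N]_\rho\le C+C\rho^{-\eta/2}(1+[f_N]_\rho).
\]
Fix $\rho$ with $C\rho^{-\eta/2}\le\frac12$, absorb the finite quantity
$[f_N]_\rho$, and let $N\to\infty$. This gives $[m]_1\le C$. Both claims now
follow from \eqref{reg}. Indeed $\alpha_k\to\infty$, so bounded subsets of
$C^\theta([0,T];H^{\eta/2})$ are relatively compact in $C([0,T];H)$ by the
Arzel\`a--Ascoli theorem.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec3}

We identify $W$ with its sequence of coordinates $(W_j)$, a continuous
process in $\R^{\mathbb N}$.

For $\delta>0$, the system $(E_\delta)$ is solved \emph{step by step},
starting from $u(0)=u_0$. Suppose that $u$ is known on $[0,j\delta]$ and has
bounded $p$-th moments there. Then the right side of \eqref{E} defines $u$ on
$[0,(j+1)\delta]$, and by Lemma \ref{lemG} it is continuous with bounded
$p$-th moments. So for every $W$ there is exactly one solution. Each step is
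an explicit integral of the previous one, so the law of $(u,W)$ does not
depend on the filtered probability space.

\subsection{Proof of weak existence for continuous drifts}
The next proposition, with $\mu_n=\mu$ and $\delta_n=1/n$, gives a solution
of $(E_0)$ on $[0,T]$ whenever $B(t,\cdot)$ is continuous, in particular for
$B=0$. Varying masses will be used in Section \ref{sec4}.

\begin{proposition}\label{limit}
Let $B(t,\cdot)$ be continuous for each $t$. Let $(u^n,W^n)$ solve
$(E_{\delta_n})$ with mass $\mu_n$, where $0\le\delta_n\to0$. Suppose that
$\mu_n=\mu$ for all $n$, or that $\zeta=1$ and $1\ge\mu_n\to\mu=0$. Then a
subsequence of $(u^n)$ converges in law in $C([0,T];H)$ to a solution of
$(E_0)$ with mass $\mu$.
\end{proposition}

\begin{proof}
Let $N^n_k(t)=\int_0^t\la G_k(s,u^n(s_{\delta_n})),dW^n\ra$. By Proposition
\ref{tight}, the $u^n$ are tight and
$\|N_k^n(t)-N_k^n(s)\|_p\le C|t-s|^{1/2}$. Hence $(u^n,W^n,N^n)$ is tight in
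$C([0,T];H\times\R^{\mathbb N}\times\R^{\mathbb N})$. By the theorems of
Prokhorov and Skorokhod we may assume that a subsequence converges almost
surely to some $(u,W,N)$. By dominated convergence,
$B(s,u^n(s_{\delta_n}))$ and $G_k(s,u^n(s_{\delta_n}))$ then converge almost
surely in $L^2(0,T;H)$ to $B(s,u(s))$ and $g_k(s):=G_k(s,u(s))$.

By \eqref{volterra}, the first equation in \eqref{E} is equivalent to
\[
\mu u_k(t)+\int_0^t\big(\zeta+\alpha_k(t-s)\big)u_k(s)\,ds
=\mu u_{0,k}+(\mu v_{0,k}+\zeta u_{0,k})t+\int_0^tX_k(s)\,ds .
\]
This identity passes to the limit, with
$X_k(t)=\int_0^tB_k(s,u(s))\,ds+N_k(t)$.

It remains to identify $N_k$. The processes
\[
W_j,\quad W_iW_j-1_{i=j}\,t,\quad N_k,\quad
N_kW_j-\int_0^t\la g_k,e_j\ra\,ds,\quad N_k^2-\int_0^t|g_k|^2\,ds
\]
are almost sure limits of the corresponding martingales for index $n$, which
are bounded in $L^2$ because $p>4$. Testing increments against bounded
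continuous functions of the past shows that they are martingales for the
filtration generated by $(u,W,N)$. By L\'evy's theorem, $W$ is a cylindrical
Wiener process for this filtration. The martingale $N_k-\int\la g_k,dW\ra$
has quadratic variation $\int(|g_k|^2-2|g_k|^2+|g_k|^2)\,ds=0$, so it
vanishes.
\end{proof}

\subsection{Proof of weak uniqueness without drift}
We use Girsanov's theorem in the following form \cite[Chapter 10]{DPZ}. For a
progressive $H$-valued $h$ with $\int_0^T|h|^2dt<\infty$ almost surely, put
\[
\mathcal E(h)=\exp\Big(-\int_0^T\la h,dW\ra-\frac12\int_0^T|h|^2\,dt\Big).
\]
If $\E\,\mathcal E(h)=1$, then $W+\int_0^\cdot h\,dt$ is a cylindrical Wiener
process on $[0,T]$ under $\mathcal E(h)\PP$. The condition holds whenever
$\int_0^T|h|^2dt$ is bounded.

\begin{proposition}\label{unique}
Let $B=0$. For $\delta>0$, let $\nu_\delta$ be the joint law of the solution
of $(E_\delta)$ and its noise. If $(u,W)$ is any solution of $(E_0)$, then
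the finite dimensional distributions of $\nu_\delta$ converge to those of
$(u,W)$ as $\delta\to0$. In particular, the law of $(u,W)$ is unique.
\end{proposition}

\begin{proof}
\emph{Step 1: a delayed process that follows $u$.}
Define $\lambda=\lambda(\delta)$ by
\[
\lambda^{-1}=\delta+\sup_{t\le T}\|u(t)-u(t_\delta)\|_p .
\]
Since $u$ is continuous and $\E\sup_{t\le T}|u(t)|^p<\infty$, we have
$\lambda\to\infty$ as $\delta\to0$. We may assume $\lambda\ge1$. On the
probability space of $u$, define $Y$ by
\begin{equation}\label{Y}
u_k-Y_k=K_{\alpha_k+\lambda}*\la G_k(t,u(t))-G_k(t,Y(t_\delta)),dW\ra .
\end{equation}
This system is again solved step by step, and by Lemma \ref{lemG} the process
$Y$ is continuous and $z:=\lambda[u-Y]_1$ is finite.

Put $D(t)=u(t)-Y(t_\delta)$. Adding and subtracting $u(t_\delta)$ gives
$[D]_1\le\lambda^{-1}(1+z)$, and Jensen's inequality gives
$[\,|D|^\beta]_1\le[D]_1^\beta$. By \eqref{holder} and \eqref{decay},
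\begin{equation}\label{key}
z\le C\lambda^{1-\eta/2}\big([D]_1^\beta+[D]_1\big)
\le C\lambda^{1-\beta-\eta/2}(1+z).
\end{equation}
The last exponent is negative by the choice of $\eta$. Hence $z\to0$ as
$\delta\to0$.

\emph{Step 2: removing the feedback.}
Let $h(t)=\lambda R(t,Y(t_\delta))(u(t)-Y(t))$. Rewrite \eqref{Y} using
\eqref{feedback} and subtract it from the equation for $u$. By
\eqref{inverse}, the result is
\begin{equation}\label{Yshift}
Y_k=\phi_k+K_{\alpha_k}*\la G_k(t,Y(t_\delta)),dW+h\,dt\ra,
\qquad \E\int_0^T|h|^2\,dt\le Cz^2\to0 .
\end{equation}
Define
\[
\tau=T\wedge\inf\Big\{t:\int_0^t|h|^2\,ds\ge1\Big\},\qquad
\widehat W=W+\int_0^{\cdot\wedge\tau}h\,dt,\qquad
\mathcal E=\mathcal E(h1_{[0,\tau]}).
\]
Under $\mathcal E\PP$, the process $\widehat W$ is a cylindrical Wiener
process. Let $\widehat Y$ be the solution of $(E_\delta)$ driven by it, so
that $(\widehat Y,\widehat W)$ has law $\nu_\delta$ under $\mathcal E\PP$. By
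\eqref{Yshift} and induction over the steps, $\widehat Y=Y$ on $[0,\tau]$.

Now let $\delta\to0$. The bound in \eqref{Yshift} shows that
$\PP(\tau<T)\to0$, and that $\widehat W\to W$ and $\mathcal E\to1$ in
$\PP$-probability. With Step 1 this gives $\widehat Y(t)\to u(t)$ in
probability for every $t$. Also $\E|\mathcal E-1|=2\E(1-\mathcal E)^+\to0$.
So for every bounded continuous function $F$ of the values at finitely many
times,
\[
\int F\,d\nu_\delta=\E\big[\mathcal E\,F(\widehat Y,\widehat W)\big]
\longrightarrow\E F(u,W).\qedhere
\]
\end{proof}

\subsection{Measurable drifts: proof of Theorem \ref{thm1}}
Let $(B^0,B^1)$ be either $(0,B)$ or $(B,0)$, and let $(u,W)$ solve $(E_0)$
on $[0,T]$ with drift $B^0$. Put
\[
h(t)=R(t,u(t))\big(B^0-B^1\big)(t,u(t)),\qquad
\widetilde W=W+\int_0^\cdot h\,dt .
\]
By \eqref{inverse},
$B^0_k\,dt+\la G_k,dW\ra=B^1_k\,dt+\la G_k,d\widetilde W\ra$.

We claim that $\E\,\mathcal E(h)=1$. Let $\tau_N=\inf\{t:|u(t)|\ge N\}$. As
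$h$ is bounded before $\tau_N$, the measure
$\QQ_N=\mathcal E(h1_{[0,\tau_N)})\PP$ is a probability. Under $\QQ_N$, the
process $u$ satisfies the equation with drift $B^1$ before $\tau_N$ and $B^0$
afterwards. Proposition \ref{tight} applies with a constant independent of
$N$, and so
\[
1\ge\E\,\mathcal E(h)\ge\E\Big[\mathcal E(h);\ \sup_{t\le T}|u(t)|<N\Big]
=\QQ_N\Big(\sup_{t\le T}|u(t)|<N\Big)\ge1-CN^{-p}.
\]
This proves the claim. Hence $(u,\widetilde W)$ solves $(E_0)$ with drift
$B^1$ under $\QQ=\mathcal E(h)\PP$.

Taking $(B^0,B^1)=(0,B)$ and the solution given by Proposition \ref{limit},
we obtain existence on $[0,T]$. For uniqueness take $(B^0,B^1)=(B,0)$. The
law of $(u,\widetilde W)$ under $\QQ$ is determined by Proposition
\ref{unique}. Since $h$ is a fixed Borel function of $(t,u(t))$ and
\[
W=\widetilde W-\int_0^\cdot h\,dt,\qquad
\frac{d\PP}{d\QQ}
=\exp\Big(\int_0^T\la h,d\widetilde W\ra-\frac12\int_0^T|h|^2\,dt\Big),
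\]
the law of $(u,W)$ under $\PP$ is determined as well.

By uniqueness, the laws obtained for different $T$ are consistent. They
define a law on $C([0,\infty);H\times\R^{\mathbb N})$, under which the
coordinate process with its own filtration solves $(E_0)$ for all times. By
Section \ref{coord}, this proves Theorem \ref{thm1}. \qed

\section{The Smoluchowski--Kramers approximation}\label{sec4}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $1\ge\mu_n\to0$. By Proposition \ref{limit} with $\delta_n=0$, a
subsequence of $(u^{\mu_n})$ converges in law in $C([0,T];H)$ to a solution
of $(E_0)$ with mass $0$. By the uniqueness on $[0,T]$ proved in Section
\ref{sec3}, this limit has the law of $u^0$. The sequence $(\mu_n)$ was
arbitrary, so $u^\mu$ converges in law to $u^0$.
\end{proof}

\end{document}
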